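\documentclass[a4paper,12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\HK}{H^1_{\mathcal K}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\title[Arbitrarily many spectral holes]
{Extreme points in Hardy spaces with\\ arbitrarily many spectral holes}
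\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HK$ be the space of $H^1$ functions whose Fourier coefficients vanish on a set $\K$ of positive integers. For finite $\K$, Dyakonov characterized the extreme points of its unit ball and showed that they are nearly outer. We treat arbitrary sets $\K$. After extending his criterion, we prove that the norm closure of the extreme points consists of the unit-norm functions with at most $\#\K$ zeros in the disk, provided that the permitted frequencies have no common divisor. For infinite $\K$, a generic point of the sphere is therefore extreme. We also disprove the conjecture that a sparse $\K$ allows only tame inner factors. In particular, if $\K$ is $\{2^j\}$ or $\{2^{2^j}\}$, then an inner function is the inner factor of an extreme point if and only if its order of vanishing at the origin is not in $\K$.
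\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the open unit disk, $\T$ its boundary, and $\sigma$ the normalized arc length on $\T$. All integrals and $L^p$ norms are taken with respect to $\sigma$, and $L^p_\R$ denotes the real-valued functions in $L^p$. For $f\in L^1$ we put
$$\wh f(k):=\int\ov z^kf,\qquad\spec f:=\{k\in\Z:\wh f(k)\ne0\}.$$
The Hardy space $H^p$ is formed by the $L^p$ functions with spectrum in $\Z_+:=\{0,1,2,\dots\}$. We regard them also as holomorphic functions on $\D$, whose zeros are counted with multiplicities. A non-null $f\in H^1$ factors as $f=IF$, with $I$ inner and $F$ outer; see \cite{G} for this and the other standard facts used below. We write $\deg I$ for the number of zeros of $I$ if $I$ is a finite Blaschke product, and set $\deg I=\infty$ otherwise.

Given any set $\K$ of positive integers, finite or not, let
$$\LL:=\Z_+\setminus\K,\qquad M:=\#\K,\qquad\HK:=\{f\in H^1:\spec f\subset\LL\}.$$
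We study the closed unit ball of this space, $\ball(\HK)$. A point of the ball is {\it extreme} if it is not the average of two other points of the ball. It is {\it exposed} if it is the only point of the ball at which some functional of norm $1$ equals $1$. Exposed points are extreme.

For $\K=\emptyset$, de Leeuw and Rudin \cite{dLR} proved that the extreme points are the outer functions of norm $1$, and that their norm closure consists of the unit-norm functions without zeros in $\D$. Dyakonov \cite[Theorem 1.1]{DNear} extended the first result to finite $\K$. He showed that a unit-norm $f=IF\in\HK$ is extreme if and only if
\begin{itemize}
\item[(a)] $\deg I\le M$, and
\item[(b)] a certain real matrix $\mathfrak M$, with two rows for each element of $\K$, has rank $2\deg I$.
\end{itemize}
He settled the case of finite $\LL$ in \cite{DLac}. On the real line, Ulanovskii and Zlotnikov \cite{UZ} treated spectra made of two intervals separated by a long gap, and found the extreme points to be dense in the sphere.

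The case where $\K$ and $\LL$ are both infinite was posed as a problem in \cite{DQ}. It is conjectured there that the inner factors of extreme points remain tame when $\K$ is sufficiently sparse. Question 3 of that paper asks what these factors are, specifically for $\K=\{2^j\}$ and $\K=\{2^{2^j}\}$.

We begin by removing the finiteness assumption from the criterion. For an inner function $I$, consider the real Banach space
$$Q_I:=L^1_\R\big/\operatorname{clos}\{\re(zIg):g\in H^1\}.$$
For $f=IF\in\HK$, let $\mathcal R_f$ be the closed subspace of $Q_I$ spanned by the cosets of $\re(\ov z^kf)$ and $\im(\ov z^kf)$, $k\in\K$. These cosets replace the rows of $\mathfrak M$.

\begin{thm}\label{thm:crit}
Let $\K$ be arbitrary. A unit-norm function $f=IF\in\HK$ is an extreme point of $\ball(\HK)$ if and only if $\mathcal R_f$ has codimension $1$ in $Q_I$. Moreover, $\dim Q_I=2\deg I+1$. Hence the condition implies $\deg I\le M$, and for $\deg I<\infty$ it says that $\dim\mathcal R_f=2\deg I$.
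\end{thm}

For finite $\K$ this amounts to (a) and (b). The proof is a short duality argument in the spirit of \cite{Dou}. When $\deg I=\infty$, however, the criterion is a completeness condition, and it does not reveal whether such extreme points exist. Our main results address this. The first one determines the closure of the extreme points for every $\K$. We assume in it that $\gcd\LL=1$. Apart from the trivial case $\LL=\{0\}$, this is only a normalization, since a common divisor $d$ is removed by the isometric substitution $z^d\mapsto z$.

\begin{thm}\label{thm:clos}
Suppose that $\gcd\LL=1$. The norm closure of the set of extreme points of $\ball(\HK)$ is
$$\mathcal S:=\{f\in\HK:\ \|f\|_1=1\text{ and $f$ has at most $M$ zeros in }\D\}.$$
The extreme points form a dense $G_\delta$ subset of $\mathcal S$, and the exposed points are also dense in $\mathcal S$. In particular, if $\K$ is infinite, then the extreme points form a dense $G_\delta$ subset of the whole unit sphere.
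\end{thm}

It follows that the bound in (a) is attained wherever the holes are placed, and that the two cases treated by Dyakonov are the only ones in which all extreme points are nearly outer.

\begin{cor}\label{cor:sharp}
Suppose that $\gcd\LL=1$. If $\LL$ is infinite, then some extreme point of $\ball(\HK)$ has exactly $M$ zeros in $\D$, whether $M$ is finite or not. Consequently, the inner factors of all extreme points are finite Blaschke products if and only if $\K$ or $\LL$ is finite.
\end{cor}

We turn to sparse sets. By a {\it $\Lambda(1)$ set} we mean a set $\K$ for which there are $p\in(1,2]$ and $C_0$ such that
\begin{equation}\label{eq:lambda}
\|q\|_p\le C_0\|q\|_1\quad\text{for all polynomials $q$ with }\spec q\subset\K.
\end{equation}
By \cite{BE}, this agrees with Rudin's definition \cite{R}. Hadamard lacunary sets, and more generally Sidon sets, satisfy \eqref{eq:lambda} with $p=2$. We call $\K$ {\it sifted} if there are infinitely many pairwise coprime moduli $d$ for which some residue class modulo $d$ contains only finitely many elements of $\K$. The squares, the primes and the squarefree integers are sifted.

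\begin{thm}\label{thm:wild}
Let $\K$ be an infinite set which is either a $\Lambda(1)$ set or sifted.
\par{\rm (i)} For every unit-norm $f\in\HK$ and every $\eps>0$, there is $u\in H^\infty$ with $\|u\|_\infty<\eps$ such that $(1+u)f$ is an extreme point of $\ball(\HK)$.
\par{\rm (ii)} Every inner function divides the inner factor of some extreme point.
\end{thm}

Since $1+u$ is outer when $\|u\|_\infty<1$, part (i) says that extremality puts no restriction on the inner factor beyond those imposed by membership in $\HK$. Thus the conjecture fails. For the two sets named in Question 3, we have a complete answer.

\begin{thm}\label{thm:exact}
Let $\kappa\ge2$ be an integer and $\K$ an infinite subset of $\{\kappa^j:j\in\Z_+\}$. An inner function $I$ is the inner factor of an extreme point of $\ball(\HK)$ if and only if $\min\spec I\notin\K$. The outer factor can then be chosen invertible in $H^\infty$.
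\end{thm}

We do not know whether this holds for all infinite $\Lambda(1)$ sets. The following example shows that no condition on the size of $\K$ can replace the hypotheses of the last two theorems.

\begin{exmp}
Let $(r_j)$ be a sequence of odd positive integers in which each such integer occurs infinitely often. Take even integers $N_j>r_j$, put $a_j:=1-2^{-j}$, and define
$$\K:=\{r_j+lN_j:\ j\ge1,\ 1\le l\le4^j\},\qquad I(z):=\prod_{j\ge1}\frac{a_j-z^{N_j}}{1-a_jz^{N_j}}.$$
By letting $N_j$ increase fast, we make the counting function of $\K$ grow as slowly as we please. The Blaschke product $I$ is even, so $I\in\HK$. Suppose that $I$ divides a unit-norm $f\in\HK$. Averaging $z^{-r_j}f(z)$ over the roots of $z^{N_j}=a_j$ gives $\sum_{l\ge0}\wh f(r_j+lN_j)a_j^l=0$, whence
$$|\wh f(r_j)|\le2^ja_j^{4^j}\to0.$$
Thus $f$ is even, and $f\re I\in\HK$. By Lemma \ref{lem:known} below, $f$ is not extreme. So $I$ divides no extreme point.
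\end{exmp}

Finally, for finite $\K$, an extreme point $f$ with $1/f\in L^1$ is exposed \cite[Theorem 1.2]{DNear}. Our last result shows that this fails for infinite $\K$. It also shows that $L^1_\R$ cannot be replaced by $L^2_\R$ in Theorem \ref{thm:crit}, even for bounded $f$.

\begin{prop}\label{prop:expo}
There exist a Hadamard lacunary set $\K$, an extreme point $f$ of $\ball(\HK)$ with $f,1/f\in L^\infty$, and a nonconstant $h_0\ge0$ in $L^2$ such that $fh_0\in\HK$. In particular, $f$ is not exposed.
\end{prop}

Section 2 contains the lemmas, including the category argument that produces extreme points. Sections 3--7 prove the results in the order stated.

\section{Preliminaries}

For $f\in\HK$, put
$$V(f):=\{h\in L^\infty_\R:fh\in\HK\}.$$
This space always contains the constants. We quote the following from \cite[Lemmas 2.1 and 2.2]{DNear}.

\begin{lem}\label{lem:known}
A unit-norm $f\in\HK$ is extreme if and only if $V(f)=\R$. It is exposed if and only if every measurable $h\ge0$ with $fh\in\HK$ is constant.
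\end{lem}

The next lemma is a uniform version of the Riemann--Lebesgue lemma. What matters is that the bound is $o(\eps)$ as $\eps\to0$.

\begin{lem}\label{lem:RL}
Let $f\in H^1$, $\eps>0$ and $k_j\to+\infty$. Suppose that $g_j\in H^\infty$ and $h_j\in L^\infty_\R$ satisfy $\|g_j\|_\infty\le\eps$, $\|h_j\|_\infty\le1$ and $(f+g_j)h_j\in H^1$. Then
$$\limsup_{j\to\infty}|\wh{fh_j}(k_j)|\le2\eps\,\sigma\{0<|f|\le2\eps\}.$$
\end{lem}

\begin{proof}
Since $h_j$ is real, the conjugate of $\wh{fh_j}(k_j)$ is $\int\ov fh_jz^{k_j}$. It suffices to show that the integral over $E:=\{|f|>2\eps\}$ tends to $0$. Expanding $1/(f+g_j)$ in a geometric series on $E$, we get $1_E\ov fh_j=\sum_{l\ge0}a_lw_{l,j}$, where
$$a_l:=1_E\ov ff^{-l-1}\in L^\infty,\qquad w_{l,j}:=(-g_j)^l(f+g_j)h_j\in H^1.$$
Because $|a_lw_{l,j}|\le2^{-l}(|f|+\eps)$, we may consider each $l$ separately. If $t$ is a trigonometric polynomial, then $\int tw_{l,j}z^{k_j}=0$ for large $j$. Therefore
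$$\limsup_{j\to\infty}\Big|\int a_lw_{l,j}z^{k_j}\Big|\le\eps^l\int|a_l-t|\,(|f|+\eps),$$
and a suitable $t$ makes the right-hand side arbitrarily small.
\end{proof}

\begin{defn}
Let $Y\subset H^\infty\cap\HK$ be a Banach space with $\|\cdot\|_\infty\le\|\cdot\|_Y$. A function $\ph\in L^1$ is a {\it profile} of $Y$ if, for every $\eta>0$, there are a sequence $k_j\to\infty$ in $\K$ and a bounded sequence $(g_j)$ in $Y$ with $\|g_j-z^{k_j}\ph\|_1\le\eta$.
\end{defn}

The argument below was suggested by the category proof of the supercyclicity criterion; see \cite[Chapter 1]{BM}.

\begin{lem}\label{lem:baire}
{\rm (i)} For $\ph\in L^1$ and $\delta>0$, let $Z(\ph,\delta)$ be the set of those $f\in\HK$ for which some $h\in V(f)$ satisfies $\|h\|_\infty\le1$ and $|\int h\ph|\ge\delta$. This set is closed in $\HK$.
\par{\rm (ii)} Let $f_0\in\HK$, and let $\mathcal F$ be a countable family of profiles of $Y$. Then, for a dense set of $y\in Y$, we have $\int h\ph=0$ for all $h\in V(f_0+y)$ and all $\ph\in\mathcal F$.
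\end{lem}

\begin{proof}
(i) Let $f_j\in Z(\ph,\delta)$ converge to $f$, and let $h_j$ be the corresponding multipliers. Along a subsequence, $h_j\to h$ weak-star in $L^\infty$. Then $\wh{f_jh_j}(k)\to\wh{fh}(k)$ for every $k$, so $h\in V(f)$. Also, $\|h\|_\infty\le1$ and $|\int h\ph|\ge\delta$.

(ii) By Baire's theorem, it is enough to show that the closed set $\{y\in Y:f_0+y\in Z(\ph,\delta)\}$ has empty interior when $\ph$ is a profile. Suppose that $y$ is an interior point, and put $f:=f_0+y$. Choose $k_j$ and $g_j$ for $\eta=\delta/2$, with $\|g_j\|_Y\le R$. For all small $t>0$ and all $j$, there is $h_j\in V(f+tg_j)$ with $\|h_j\|_\infty\le1$ and $|\int h_j\ph|\ge\delta$. Since $k_j\in\K$,
$$|\wh{fh_j}(k_j)|=t\,|\wh{g_jh_j}(k_j)|\ge t\delta/2.$$
Lemma \ref{lem:RL}, with $\eps=tR$, gives $\delta\le4R\,\sigma\{0<|f|\le2tR\}$. This is false for small $t$.
\end{proof}

We also need an interpolation lemma. It is akin to Aleksandrov's theorem \cite{A1} on pseudocontinuations of series with $\Lambda(1)$ spectrum. Observe first that a $\Lambda(1)$ set does not contain arbitrarily long arithmetic progressions, as one sees by testing \eqref{eq:lambda} on Dirichlet kernels; cf.\ \cite{R}. By van der Waerden's theorem, it therefore has arbitrarily long gaps.

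\begin{lem}\label{lem:interp}
Assume \eqref{eq:lambda}, put $p':=p/(p-1)$, and let $\psi\in H^\infty$ be non-null. There are $N\in\Z_+$ and $C$ such that, for each $\ph\in L^{p'}$, some $u\in H^\infty$ satisfies $\|u\|_\infty\le C\|\ph\|_{p'}$ and
$$\wh{z^N\psi u}(k)=\wh\ph(k)\qquad(k\in\K,\ k\ge N).$$
If $\psi=1$, any $N$ will do.
\end{lem}

\begin{proof}
Let $q$ be a polynomial with $\spec q\subset\K$ and $\|q\|_1=1$. By H\"older's inequality and \eqref{eq:lambda},
$$\sigma\{|q|\ge1/2\}\ge(2C_0)^{-p'}=:3\alpha.$$
Fix $\tau>0$ with $\sigma\{|\psi|<2\tau\}\le\alpha$. Let $A$ be the constant in Kolmogorov's inequality $\lambda\,\sigma\{|P_+v|\ge\lambda\}\le A\|v\|_1$ for the Riesz projection $P_+$, and put $c:=\alpha\tau/(4A)$. Choose an analytic polynomial $t$ with
$$\sigma\{|\psi-t|>\tau\}\le\alpha,\qquad C_0\|\psi-t\|_{p'}\le c,$$
and then $N$ with $\K\cap[N,N+\deg t)=\emptyset$. For $\psi=1$ we take $t=1$, so that $N$ is arbitrary.

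We have $|tq|\ge\tau/2$ on a set of measure at least $\alpha$. If $\spec q\subset\K\cap[N,\infty)$ and $w\in zH^1$, then $P_+(\ov z^N\ov tq+\ov w)=\ov z^N\ov tq$, so $\|z^Nt\ov q+w\|_1\ge2c$. Replacing $t$ by $\psi$ and dropping the normalization, we obtain
$$\|z^N\psi\ov q+w\|_1\ge c\|q\|_1$$
for all such $q$ and $w$. The functional $z^N\psi\ov q+w\mapsto\int\ph\ov q$ is thus well defined on a subspace of $L^1$, with norm at most $C_0\|\ph\|_{p'}/c$. A Hahn--Banach extension is given by some $u\in L^\infty$. This $u$ annihilates $zH^1$, so it lies in $H^\infty$. Taking $q=z^k$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:crit}}

The dual of $Q_I$ is the annihilator of $\{\re(zIg):g\in H^1\}$ in $L^\infty_\R$, which is
$$W_I:=\{h\in L^\infty_\R:Ih\in H^\infty\}.$$
Since $F$ is outer, a function $h\in L^\infty_\R$ belongs to $W_I$ if and only if $fh\in H^1$. Such an $h$ annihilates $\mathcal R_f$ if and only if $\wh{fh}$ vanishes on $\K$. Thus $V(f)$ is the dual of $Q_I/\mathcal R_f$, and the criterion follows from Lemma \ref{lem:known}.

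Each $h\in L^2_\R$ has a unique representation
\begin{equation}\label{eq:rep}
h=c_0+zu+\ov{zu},\qquad c_0\in\R,\quad u\in H^2,
\end{equation}
and $Ih\in H^2$ precisely when $u\in H^2\ominus IH^2$. The latter space has complex dimension $\deg I$, and its reproducing kernels are bounded and span a dense subspace. Hence $\dim Q_I=\dim W_I=2\deg I+1$. Since $\dim\mathcal R_f\le2M$, the remaining assertions follow. \qed

\medskip
When $\deg I\le M<\infty$, the kernel of $\mathfrak M$ is identified with $V(f)$ in \cite[Section 4]{DNear}. Therefore $\operatorname{rank}\mathfrak M=\dim\mathcal R_f$, and we recover (b).

\section{Proofs of Theorem \ref{thm:clos} and Corollary \ref{cor:sharp}}

The set $\mathcal S$ is closed by Hurwitz's theorem, and it contains the extreme points by Theorem \ref{thm:crit}. A unit-norm function is non-extreme if and only if it lies in $Z(z^n,1/l)$ for some $n,l\ge1$. Hence the extreme points form a $G_\delta$ set. It remains to show that the exposed points are dense in $\mathcal S$.

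Let $A_\K$ be the space of disk algebra functions in $\HK$, with the supremum norm. Suppose that $f\in A_\K$ has no zeros on $\T$ and $V(f)=\R$. Then $f/\|f\|_1$ is exposed. Indeed, write $f=qU$, where $q$ is a polynomial and $U$ is invertible in the disk algebra. If $h\ge0$ and $fh\in\HK$, then $qh\in H^1$. The real function $|q|^2h$ has spectrum bounded below, so it is a trigonometric polynomial. Thus $h$ is bounded, and hence constant.

By dilating and then truncating the Taylor series, we can approximate any element of $\mathcal S$ in $L^1$ by a polynomial $f\in A_\K$ with no zeros on $\T$ and at most $M$ zeros in $\D$. Fix such an $f$. It suffices to approximate it uniformly by functions $f_1\in A_\K$ with $V(f_1)=\R$.

\medskip\noindent{\it Case 1: $\K$ and $\LL$ are infinite.}
The integers $n$ for which $\K+n$ and $\K$ differ by a finite set form a group $d\Z$, with $d\ge0$. Our assumption implies $d\ne1$. If $n\notin d\Z$, then, for one choice of sign, $k\pm n\in\LL$ for infinitely many $k\in\K$. So $z^n$ or $z^{-n}$ is a profile of $A_\K$. Lemma \ref{lem:baire} yields a dense set of $f_1\in A_\K$ for which
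\begin{equation}\label{eq:per}
\spec h\subset d\Z\quad\text{for all }h\in V(f_1).
\end{equation}
If $d=0$, we are done.

Let $d\ge2$ and $\omega:=e^{2\pi i/d}$. Since $\LL\not\subset d\Z$, a small perturbation makes the polynomial $f(z)-f(\omega z)$ non-null. Adding a small constant to $f$, we ensure that $f$ vanishes at none of its zeros. Then $f(z)$ and $f(\omega z)$ have no common zero in $\ov\D$. This property is open, so it is shared by functions $f_1$, arbitrarily close to $f$, that satisfy \eqref{eq:per}. If $h\in V(f_1)$, then $h(\omega z)=h(z)$, so $h$ multiplies both $f_1(z)$ and $f_1(\omega z)$ into $H^1$. These two functions generate the unit ideal of the disk algebra. Thus $h\in H^1$, and $h$ is constant.

\medskip\noindent{\it Case 2: $\LL$ is finite.}
Let $N:=\max\LL$ and $g^*(z):=z^N\ov{g(1/\ov z)}$. We may assume that $\deg f=N$. For real $c$, the resultant of $f+c$ and $(f+c)^*=f^*+cz^N$ is a polynomial in $c$. It is nonzero for large $c$, when $\T$ separates the two zero sets. After adding a small constant, we may therefore assume that $f$ and $f^*$ are coprime. If $h\in V(f)$ and $g:=fh$, then $gf^*=fg^*$. So $f$ divides $g$, and $h$ is constant because $\deg g\le N$.

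\medskip\noindent{\it Case 3: $\K$ is finite.}
Let $f$ have $m\le M$ zeros in $\D$. If $m=0$, then $f$ is outer and $V(f)=\R$. Otherwise, we add a small constant to make the zeros $a^0=(a_1^0,\dots,a_m^0)$ distinct and nonzero. Write $\K=\{k_1<\dots<k_M\}$, and let $\tau g$ be the Taylor polynomial of order $k_M$ of $g$ at $0$. Let $\mathcal B$ be the space of polynomials in $A_\K$ of degree at most $k_M$. With $q_a:=\prod_j(z-a_j)$ and $U:=f/q_{a^0}$, define
$$f_{a,b}:=q_a\cdot\big(U-\tau U+\tau(b/q_a)\big),\qquad(a,b)\in\Omega:=(\C\setminus\{0\})^m\times\mathcal B.$$
Then $\tau f_{a,b}=b$, so $f_{a,b}\in A_\K$. This polynomial depends continuously on $(a,b)$ and equals $f$ at $(a^0,\tau f)$. Near that point, its zeros in $\ov\D$ are exactly $a_1,\dots,a_m$. By \eqref{eq:rep}, every $h\in V(f_{a,b})$ then has the form
$$h(z)=c_0+\sum_{j=1}^m\left(\frac{\ov c_j\ov a_jz}{1-\ov a_jz}+\frac{c_ja_j}{z-a_j}\right).$$
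Expanding $f_{a,b}h$ at $0$ and using $\wh b(k_i)=0$, we find that
\begin{equation}\label{eq:sys}
\sum_{l=1}^{k_i}\wh b(k_i-l)\sum_{j=1}^m\big(\ov c_j\ov a_j^{\,l}-c_ja_j^{-l}\big)=0\qquad(i=1,\dots,m).
\end{equation}
This is a real $2m\times2m$ system for $c_1,\dots,c_m$. Its determinant is real-analytic on the connected set $\Omega$. For $b=1$ and $a_j=2^{-j}s$ with $s>0$, the system is equivalent to
$$\sum_jc_j2^{jk_i}=s^{2k_i}\sum_j\ov c_j2^{-jk_i}\qquad(i=1,\dots,m).$$
The Vandermonde matrix $(2^{jk_i})$ is invertible, so this system is nonsingular for small $s$. The determinant of \eqref{eq:sys} is therefore nonzero on a dense subset of $\Omega$. At points of that subset near $(a^0,\tau f)$ we have $V(f_{a,b})=\R$. This proves Theorem \ref{thm:clos}. \qed

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
The case $M=0$ is clear. If $0<M<\infty$, take $a\in(\D\setminus\{0\})^M$. The function $q_a\exp(-\tau\log q_a)=1+O(z^{k_M+1})$ lies in $\HK$ and has $M$ zeros. After normalization it is a limit of extreme points, and those close to it have exactly $M$ zeros.

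Now let $\K$ and $\LL$ be infinite. The set $G_N$ of non-null functions in $\HK$ with at least $N$ zeros is open. We show by induction that it is dense, the case $N=0$ being obvious. For $0<r<1$, put $e_r(z):=\sum_{n\in\LL}r^nz^n$, so that $\|e_r\|_2^2=e_r(r)\to\infty$ as $r\to1$. If $f\in G_N$ is a polynomial, then $f-f(r)e_r/e_r(r)$ tends to $f$ and vanishes at $r$. By Hurwitz's theorem it lies in $G_{N+1}$ for $r$ near $1$. Since polynomials are dense in $\HK$, the induction is complete. By Baire's theorem and Theorem \ref{thm:clos}, a generic unit-norm function is extreme and has infinitely many zeros.

The last assertion follows, because $\HK$ consists of polynomials when $\LL$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thm:wild}}

Given a non-null $\psi\in H^\infty$ with $\|\psi\|_\infty\le1$, consider the Banach space
$$Y_\psi:=\psi H^\infty\cap\HK,\qquad\|\psi u\|_{Y_\psi}:=\|u\|_\infty.$$
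We claim that $z^n$ is a profile of $Y_\psi$ for every $n\ge1$. Fix $n$ and $\eta>0$.

Suppose first that $\K$ is a $\Lambda(1)$ set, and take $N$ and $C$ from Lemma \ref{lem:interp}. Since $\psi\ne0$ a.e., there is a trigonometric polynomial $t$ with $\|t\psi-z^n\|_{p'}\le\eta$. As $\K$ contains no infinite progression, infinitely many $k\in\K$ satisfy $k+n\notin\K$. For all large such $k$ we have $z^kt\in H^\infty$, and $\ph_k:=z^k(t\psi-z^n)$ has spectrum in $[N,\infty)$. Let $u_k$ be the function that the lemma assigns to $\ph_k$. Then
$$g_k:=\psi\,(z^kt-z^Nu_k)=z^{k+n}+(\ph_k-z^N\psi u_k)$$
is a bounded sequence in $Y_\psi$, and $\|g_k-z^{k+n}\|_1\le(1+C)\eta$.

Suppose next that $\K$ is sifted; compare the arithmetic approach to pseudocontinuations in \cite{A2}. One of the moduli $d$ is coprime to $n$. The classes modulo $d$ that meet $\K$ infinitely often form a nonempty proper subset of $\Z/d\Z$, which cannot be invariant under adding $n$. So there is a class $r$ that meets $\K$ infinitely often while $r+n$ does not. The product $J(z):=\prod_{\omega^d=1}\psi(\omega z)$ is a function of $z^d$ and is nonzero a.e. Choose a trigonometric polynomial $t$ in $z^d$ with $\|tJ-1\|_1\le\eta$. For large $k\in\K$ in the class $r$, the functions $g_k:=z^{k+n}tJ$ form a bounded sequence in $Y_\psi$, and $\|g_k-z^{k+n}\|_1\le\eta$. The claim is proved.

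To obtain (i), let $\chi$ be the outer function with modulus $\min(1,1/|f|)$, and put $\psi:=\chi f$. Lemma \ref{lem:baire}, with $f_0=f$, gives $\psi v\in Y_\psi$ such that $\|v\|_\infty$ is arbitrarily small and $V(f+\psi v)=\R$. Normalizing $f+\psi v=(1+\chi v)f$ produces the required extreme point.

If $I$ is inner, the claim with $\psi=I$ shows that $Y_I\ne\{0\}$. Applying (i) to an element of $Y_I$ of unit $L^1$ norm proves (ii). \qed

\section{Proof of Theorem \ref{thm:exact}}

Write $I=z^\nu I_0$ with $I_0(0)\ne0$. The condition $\nu\notin\K$ is necessary, since $\wh{IF}(\nu)\ne0$ for every outer $F$. For the converse, by Theorem \ref{thm:wild}(i), it suffices to find an invertible $F\in H^\infty$ such that $\wh{I_0F}$ vanishes on
$$\K':=\{\kappa^j-\nu:\ j\in\Z_+,\ \kappa^j>\nu\}.$$
We shall start from a zero-free function whose spectrum avoids $\K'$ and which is sharply concentrated near finitely many radii. Along those radii, $I_0$ can be made almost constant by a zero-free factor, and the problem becomes perturbative. In this section, $C$ and $c$ denote positive absolute constants.

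\medskip\noindent{\it Step 1: an entire function.}
Put
$$\Phi(s):=\exp(e^s)=\sum_{m\ge0}\beta_ms^m,\qquad W(s):=e^{|\im s|/2}.$$
Define $s_m>1/2$ by $s_me^{s_m}=m+1$. Let $\delta_m:=(1+s_me^{s_m/2})^{-1}$, and let $P_m$ be the Poisson kernel of the point $1-\delta_m$. The coefficients $\beta_m$ are positive, and the classical asymptotic formula for the Bell numbers \cite[Chapter VIII]{FS} reads
$$\beta_ms_m^m\sim\Phi(s_m)\big(2\pi s_m(s_m+1)e^{s_m}\big)^{-1/2}.$$
Therefore
\begin{equation}\label{eq:bell}
\beta_ms_m^m\ge c\,\delta_m\Phi(s_m)\qquad(m\ge0).
\end{equation}
We deduce that
\begin{equation}\label{eq:kernel}
|\Phi(s_m\xi)|\,e^{2W(s_m\xi)}\le C\beta_ms_m^mP_m(\xi)\qquad(\xi\in\T,\ m\ge0).
\end{equation}
Indeed, we may assume that $x:=s_m\ge1$. For $\xi=e^{i\theta}$ with $|\theta|\le\pi$,
$$\log\frac{\Phi(x)}{|\Phi(x\xi)|}=e^x-e^{x\cos\theta}\cos(x\sin\theta).$$
If $|\theta|\le1/x$, this is at least $ce^xx^2\theta^2$, while $W(x\xi)\le e^{1/2}$. If $|\theta|>1/x$, it is at least $ce^x/x$, while $W(x\xi)\le e^{x/2}$. In both cases the left side of \eqref{eq:kernel} is at most $C\Phi(x)\delta_m^2/(\delta_m^2+\theta^2)\le C\delta_m\Phi(x)P_m(\xi)$, and \eqref{eq:bell} applies.

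Next, there are entire functions $\ph_m$ with
\begin{equation}\label{eq:peak}
\wh{\Phi\ph_m}(m)=\beta_m,\qquad|\ph_m(s)|\le CW(s)(1+|s-s_m|)^{-3}.
\end{equation}
To see this, put $S(s):=(\sin s)/s$. The function $\ph(s):=S((s-s_m)/6)^3$ obeys the required bound, and $|\ph(s)-1|\le CW(s)\min(1,|s-s_m|)$. Cauchy's formula and \eqref{eq:kernel} give
$$\big|\wh{\Phi\ph}(m)/\beta_m-1\big|\le C\int\min(1,s_m|\xi-1|)P_m(\xi)\,d\sigma(\xi),$$
which tends to $0$ because $s_m\delta_m\to0$. For large $m$ we thus take a multiple of $\ph$. For the finitely many other $m$, a multiple of $s^mS(s/(2m+6))^{m+3}$ will do.

\medskip\noindent{\it Step 2: a modulus.}
Fix an odd prime $p$ not dividing $\kappa$, and let $d:=(\kappa p)^l$, where $l$ is large and $\kappa^l>\nu$. No element of $\K'$ is divisible by $d$: it is not divisible by $p$ if $\nu=0$, and not by $\kappa^l$ if $\nu>0$. For $k\in\K'$, write
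$$k=r(k)+d\,m(k),\qquad0<r(k)<d.$$
Let $e_l$ be the multiplicative order of $\kappa$ modulo $p^l$, and recall that $\inf_le_l/p^l>0$. If $k<k'$ are in $\K'$ and $r(k)=r(k')$, then $k'/k\ge(k'+\nu)/(k+\nu)\ge\kappa^{e_l}$. Hence $m(k')+1\ge(\kappa^{e_l}/d)(m(k)+1)$. Since $s_m+\log s_m=\log(m+1)$ and $s_m>1/2$, we get
\begin{equation}\label{eq:sep}
s_{m(k')}-s_{m(k)}\ge L:=\tfrac13\log(\kappa^{e_l}/d).
\end{equation}
Here $L\to\infty$ as $l\to\infty$.

\medskip\noindent{\it Step 3: an almost biorthogonal system.}
Let $k_*\in\K'$ be large, and put
$$m_*:=m(k_*),\quad T:=s_{m_*},\quad\Phi_T(z):=\Phi(Tz^d),\quad W_T(z):=W(Tz^d).$$
In Steps 3--5, the indices $k$ and $k'$ range over $\K'\cap[1,k_*]$. With $m=m(k)$ and $\rho_k:=(s_m/T)^{1/d}\le1$, define
$$\ell_k(G):=\frac{\rho_k^k\,\wh{\Phi_TG}(k)}{\beta_ms_m^m},\qquad N_k(G):=\frac1{\beta_ms_m^m}\int|(\Phi_TG)(\rho_k\xi)|\,d\sigma(\xi),$$
and $v_k(z):=(z/\rho_k)^{r(k)}\ph_m(Tz^d)$. For $G\in H^\infty$, Cauchy's formula and \eqref{eq:kernel} give
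\begin{equation}\label{eq:norms}
|\ell_k(G)|\le N_k(G),\qquad N_k(e^{2W_T})\le C.
\end{equation}
Looking at spectra modulo $d$, we see that $\ell_k(1)=0$, and that $\ell_k(v_{k'})=0$ when $r(k)\ne r(k')$. From \eqref{eq:peak} and the inequality $|z/\rho_k|^{r(k)}\le1+2|Tz^d-s_m|$, we obtain
$$\ell_k(v_k)=1,\qquad|v_k(z)|\le CW_T(z)(1+|Tz^d-s_m|)^{-2}.$$
Consequently, $|\ell_k(v_{k'})|\le C(1+|s_{m(k)}-s_{m(k')}|)^{-2}$. By \eqref{eq:sep}, we can now fix $l$, and hence $d$, so that
\begin{equation}\label{eq:diag}
\sum_{k'\ne k}|\ell_k(v_{k'})|\le\frac12,\qquad\sum_k|v_k|\le C_1W_T.
\end{equation}
Neither $d$ nor $C_1\ge1$ depends on $k_*$.

\medskip\noindent{\it Step 4: flattening $I_0$.}
The problem is invariant under rotations. We may therefore assume that each $d$th root of unity $\omega$ is a Lebesgue point of $I_0$, with $|I_0(\omega)|=1$, and that $I_0$ has no zeros on $\Sigma:=\{z:z^d\in[0,1]\}$. Then $I_0$ has a continuous logarithm on $\Sigma$. Let $\eta>0$ be small. By Mergelyan's theorem, there is a polynomial $q$ such that $g:=I_0e^{-q}$ satisfies $|g-1|\le\eta^2$ on $\Sigma$. We claim that, once $k_*$ is large enough,
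\begin{equation}\label{eq:flat}
N_k\big((g-1)e^{2W_T}\big)\le C\eta^2\quad\text{for all }k\le k_*.
\end{equation}

The function $\gamma(w):=d^{-1}\sum_{z^d=w}|g(z)-1|$ is bounded, continuous and subharmonic in $\D$. It is at most $\eta^2$ on $[0,1]$, and $1$ is a Lebesgue point of its boundary values. By \eqref{eq:kernel}, the left side of \eqref{eq:flat} is at most $C$ times
$$\int\gamma(t\xi)P_m(\xi)\,d\sigma(\xi),\qquad t:=s_m/T\in(0,1].$$
It suffices to show that this integral has upper limit at most $\eta^2$ along any sequence of pairs $(k,k_*)$ with $T\to\infty$ and $t\to t_0$. If $t_0=0$, it tends to $\gamma(0)$. If $t_0>0$, then $\delta_m\to0$, so for $t_0<1$ it tends to $\gamma(t_0)$. If $t_0=1$, we majorize it by the Poisson integral of $\gamma|_\T$ at the point $t(1-\delta_m)$, which tends to $\gamma(1)$. This proves \eqref{eq:flat}.

\medskip\noindent{\it Step 5: the holes up to $k_*$.}
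Assume that $C_1\eta\le1$. For a complex vector $y=(y_k)$ with $\max|y_k|\le\eta$, put $v:=\sum_ky_kv_k$, so that $|v|\le C_1\eta W_T$. Write
$$ge^v=1+v+(e^v-1-v)+(g-1)e^v,$$
and note that $|e^v-1-v|\le C_1^2\eta^2e^{2W_T}$. By \eqref{eq:norms}--\eqref{eq:flat},
$$|\ell_k(ge^v)-y_k|\le\eta/2+CC_1^2\eta^2\le\eta$$
if $\eta$ is small. Thus $y\mapsto(y_k-\ell_k(ge^v))_k$ maps the closed polydisk continuously into itself. Brouwer's theorem provides a fixed point. For the corresponding $v$, the function $f_1:=\Phi_Tge^v$ satisfies
\begin{equation}\label{eq:head}
\wh{f_1}(k)=0\qquad(k\in\K',\ k\le k_*),
\end{equation}
and $f_1/I_0$ is invertible in $H^\infty$. Put $K:=dm_*<k_*$ and $a:=\wh{\Phi_T}(K)=\beta_{m_*}T^{m_*}$. Since $\rho_{k_*}=1$, the same decomposition gives
$$\|f_1-\Phi_T\|_1=aN_{k_*}(ge^v-1)\le CC_1\eta a.$$

\medskip\noindent{\it Step 6: the remaining holes.}
Let $\Psi$ be the Taylor polynomial of $\Phi_T$ of degree $2K$. The probability distribution $(\beta_mT^m/\Phi(T))_{m\ge0}$ has mean $Te^T=m_*+1$ and variance $T(T+1)e^T$. By Chebyshev's inequality and \eqref{eq:bell},
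$$\|\Phi_T-\Psi\|_\infty\le Ce^{-T}\Phi(T)\le CTe^{-T/2}a.$$
Thus $E:=(f_1-\Psi)/a$ has arbitrarily small $L^1$ norm if we take $\eta$ small and then $k_*$ large.

Put $D:=\kappa(k_*+\nu)$. The elements of $\K'$ beyond $k_*$ are $n_i:=\kappa^iD-\nu$ for $i\ge0$, and they all exceed $2K$. Given $U\in zH^\infty$, set $u(z):=z^{-K-\nu}U(z^D)$. This function vanishes at $0$ to order at least $D-K-\nu>k_*$, so $f_1(1+u)$ still satisfies \eqref{eq:head}. Since $D>K$, we have $\wh{\Psi u}(n_i)=a\wh U(\kappa^i)$. The $n_i$th coefficient of $f_1(1+u)$ therefore vanishes if and only if
\begin{equation}\label{eq:tail}
\wh U(\kappa^i)+\wh{Eu}(n_i)=-\wh E(n_i).
\end{equation}

Apply Lemma \ref{lem:interp} to the set $\{\kappa^i\}$, with exponent $2$, $\psi=1$ and $N=1$. It shows that each $x\in\ell^2$ equals $(\wh U(\kappa^i))_i$ for some $U\in zH^\infty$ with $\|U\|_\infty\le C_2\|x\|_2$. Paley's inequality \cite{P} states that $\|(\wh G(\kappa^j))_j\|_2\le C_3\|G\|_1$ for $G\in H^1$. Both constants depend only on $\kappa$. Taking $G=z^\nu Eu$ and $G=z^\nu E$, we see that the operator $U\mapsto(\wh{Eu}(n_i))_i$ and the vector $(\wh E(n_i))_i$ have norms at most $C_3\|E\|_1$. If $C_2C_3\|E\|_1\le1/4$, successive approximation solves \eqref{eq:tail} for all $i$, with $\|U\|_\infty\le1/3$. The function $F:=f_1(1+u)/I_0$ is then as required. \qed

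\section{Proof of Proposition \ref{prop:expo}}

Let $I$ be the Blaschke product with zeros $a_j:=1-4^{-j}$, $j\ge1$, and put
$$h_0:=\sum_{j\ge1}j\,(1-a_j)^2|z-a_j|^{-2}.$$
The $j$th term is positive and continuous on $\T$, equals $j$ at $z=1$, has $L^2$ norm $O(j2^{-j})$, and lies in $W_I$. Hence $h_0\in L^2\setminus L^\infty$, and $G_0:=I$ and $G_1:=Ih_0$ are linearly independent elements of $H^2$. Choose trigonometric polynomials $t_0,t_1$ with $\int t_aG_b=\delta_{ab}$ for $a,b\in\{0,1\}$. Given a small $\eps>0$, select positive integers $k_j$ with $k_1\ge4\max_a\deg t_a$, $k_{j+1}\ge2k_j$, and
$$|\wh{G_b}(n)|\le2^{-j}\eps\qquad(n\ge k_j/4,\ b=0,1).$$
Let $\K:=\{k_j:j\ge1\}$, and define $Au:=(\wh{uG_b}(k_j))_{j,b}$ for $u\in H^\infty$.

If $t$ is a trigonometric polynomial of degree at most $k_i/4$, then the $(j,b)$ entry of $A(z^{k_i}t)$ is $0$ for $j<i$ and $\int tG_b$ for $j=i$. For $j>i$, its modulus is at most $2^{-j}\eps\sum_n|\wh t(n)|$. Define $B:\ell^1\to H^\infty$ by $Bx:=\sum_{i,a}x_{i,a}z^{k_i}t_a$. The norm of $B$ is bounded independently of $\eps$, and $AB$ is within $O(\eps)$ of the identity of $\ell^1$. Whenever $Au\in\ell^1$, the function $u-B(AB)^{-1}Au$ thus lies in $\ker A$, at distance $O(\|Au\|_{\ell^1})$ from $u$.

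Since $\|A1\|_{\ell^1}\le2\eps$, for small $\eps$ the space $\ker A$ contains a function within $1/4$ of $1$. Moreover, for each $n\in\Z$ the trigonometric polynomial
$$t:=z^n-t_0\int z^nG_0-t_1\int z^nG_1$$
satisfies $\int tG_0=\int tG_1=0$, so $\|A(z^{k_i}t)\|_{\ell^1}\to0$. Therefore $It$ is a profile of the space $Y:=I\ker A$, taken with the supremum norm.

Lemma \ref{lem:baire} now yields $F\in\ker A$ with $\|F-1\|_\infty<1/2$ such that every $h\in V(IF)$ annihilates all these profiles. This means that
$$Ih=G_0\int Iht_0+G_1\int Iht_1.$$
As $h$ is bounded and $h_0$ is not, $h$ is constant. So $f:=IF/\|F\|_1$ is extreme, and $f,1/f\in L^\infty$. Finally, $AF=0$ gives $fh_0\in\HK$, and $f$ is not exposed by Lemma \ref{lem:known}. \qed

\end{document}
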